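\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\title{A local defect reflects antipersistent random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
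We study random walks in the domain of attraction of fractional Brownian motion with
Hurst parameter $H<\frac12$ which receive an additional push on a bounded set.
We prove that a push of constant sign, however weak, acts at large scales as an impenetrable
wall: the limit is reflected fractional Brownian motion. For $H=\frac12$, the Harrison--Shepp
theorem gives a permeable wall instead. Skew fractional Brownian motion arises when the push is
scaled down at a critical rate. The main tool is a sum rule which limits the number of scales at
which the wall can be crossed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article is concerned with the large-scale behaviour of a random walk with memory which is
perturbed near the origin,
\begin{equation}\label{e:walk}
X_{k+1}=X_k+\lambda\, b(X_k)+\xi_{k+1}\;,\qquad X_0=0\;,\qquad
\xi_k=\sum_{j\ge0}a_j\theta_{k-j}\;.
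\end{equation}
We call $b$ the defect and $\lambda\ge0$ its strength. The following is assumed throughout.

\begin{assumption}\label{ass}
Let $H\in(0,\frac12)$. The $\theta_i$ are i.i.d., centred, of variance one, and have a finite moment
of some order greater than $1/H$. The coefficients satisfy $\sum_ja_j=0$ and
$a_j\sim(H-\frac12)j^{H-\frac32}$. The function $b\colon\R\to\R$ is Borel, bounded, compactly
supported and Riemann integrable.
\end{assumption}

Up to a constant factor, this covers the FARIMA$(0,H-\frac12,0)$ process. The $\theta_i$ need not have a
density and may for instance be coin tosses. We set
\[
w^n_t=n^{-H}(\xi_1+\dots+\xi_{\lfloor nt\rfloor})\;,\qquad x^n_t=n^{-H}X_{\lfloor nt\rfloor}\;,
\]
and we allow $\lambda=\lambda_n$ to depend on $n$. By the invariance principle for linear processes
\cite{Dav}, \cite[Lemma~4.1]{WS}, $w^n$ converges in law, uniformly on $[0,1]$, to the fractional
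Brownian motion (fBm)
\begin{equation}\label{e:MVN}
B_t=\int_\R\Big((t-r)_+^{H-\frac12}-(-r)_+^{H-\frac12}\Big)\,dW_r
\end{equation}
of \cite{MVN}, where $W$ is a two-sided Wiener process. The problem is to find the limit of $x^n$.

For independent increments this problem is classical. Harrison and Shepp \cite{HS} found that a simple
random walk which is biased at the origin converges to skew Brownian motion. The defect thus survives as a
permeable membrane, whose permeability depends on the microscopic bias. Their result has been extended
to general local perturbations \cite{IP,NP,PP} and to stable increments \cite{DIP}; see \cite{Pil} for a
recent survey. These works rely on the Markov property, through martingale problems or independent
excursions. Neither tool is available for \eqref{e:walk}, and we know of no earlier limit theorem for it
with $H\neq\frac12$, even for Gaussian noise.

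We begin with defects that become weak as $n\to\infty$. An unperturbed walk visits the support of $b$
about $n^{1-H}$ times in $n$ steps, so the accumulated push is comparable to the noise when
\[
\kappa_n:=\lambda_n n^{1-2H}
\]
is of order one. To describe the limit, let $g(x)=1/(\pi\cosh x)$ and $g_\eps(x)=\eps^{-1}g(x/\eps)$.
Given a path $w$ and $\Lambda\in\R$, we write $\CY^{\Lambda,\eps}(w)$ for the solution to
\begin{equation}\label{e:ODE}
y_t=w_t+\Lambda\int_0^tg_\eps(y_s)\,ds\;.
\end{equation}
All limits of processes below are for the uniform norm on $[0,1]$.

\begin{mainthm}\label{thm:weak}
For every $\kappa\in\R$, the processes $\CY^{\kappa,\eps}(B)$ converge in probability as $\eps\to0$ to a
continuous process $Z^\kappa$. For $\kappa\ne0$ it solves
\begin{equation}\label{e:skew}
Z^\kappa_t=B_t+\kappa L_t\;,\qquad L_t=\lim_{\eps\to0}\int_0^tg_\eps(Z^\kappa_s)\,ds\;.
\end{equation}
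If $\kappa_n\to\kappa_*<\infty$, then $(w^n,x^n)$ converges in law to $(B,Z^\kappa)$ with
$\kappa=\kappa_*\int b$.
\end{mainthm}

\begin{remark}
Solutions to \eqref{e:skew} are known as skew fractional Brownian motions. The equation was solved for
$H<\frac14$ in \cite{CG}. Weak existence was obtained for $H<\sqrt2-1$ in \cite{ART} and for
$H<\frac12$ in \cite{BLM}, and uniqueness in law for $H<\frac13$ in \cite{BM}. See also \cite{BLMa} for
integrable drifts. We do not rely on these results, since $Z^\kappa$ is constructed in the course of
the proof.
\end{remark}

The setting of Harrison and Shepp is that of a fixed defect, for which $\kappa_n\to\infty$. Our main
result shows that the membrane is then no longer permeable.

\begin{mainthm}\label{thm:main}
Suppose that $b\ge0$ and $\int b>0$. Let $\lambda>0$ be fixed or, more generally, let
$\kappa_n\to\infty$ and $\lambda_n=o(n^H)$. Then $(w^n,x^n)$ converges in law to $(B,Z^\infty)$, where
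\[
Z^\infty_t=B_t-\inf_{0\le s\le t}B_s\;.
\]
\end{mainthm}

For nonnegative defects, the two theorems cover every strength whose individual pushes are negligible
on the scale $n^H$.

\begin{remark}
The support of $b$ may be far smaller than a typical step, so that the walk usually jumps over it.
Power counting suggests that such a defect cannot be ignored, but says nothing about the limit. The
difficulty is to exclude a self-similar, partially permeable limit of the kind that occurs for
$H=\frac12$. The outcome resembles the prediction of Kane and Fisher \cite{KF} for a weak impurity in a
repulsive Luttinger liquid, although we know of no mathematical link.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} also fails for $H>\frac12$, where small defects are invisible in the limit, at least
for Gaussian noise (Remark~\ref{rem:big}). We do not treat large defects for $H>\frac12$, or fixed
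defects that change sign.
\end{remark}

\subsection{Outline of the article}

Both proofs compare the walk with solutions to \eqref{e:ODE} driven by the same noise. The comparison
itself is deterministic and is given in Section~\ref{sec:det}. It tolerates a relative error in the
accumulated push, but only an additive error much smaller than $\eps$.

In Section~\ref{sec:weak} we show that the defect can be replaced by a multiple of $g_\eps$ with errors
of this type, and we deduce Theorem~\ref{thm:weak}. The point is that during the time $\eps^{1/H}$
needed to cross a window of width $\eps$, the push is of order $\eps^{1/H-1}\ll\eps$. To compute its
conditional mean, we freeze the accumulated push and use the smoothing due to the part of the noise that
is independent of the past. This splitting of the noise is the one of \cite{Hai}. Its combination with
freezing is the basic step of the stochastic sewing arguments in \cite{Le,HL} and, for drifts of bounded
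variation, in \cite{BLM}. Here a telescoping sum suffices.

Section~\ref{sec:strong} contains the proof of Theorem~\ref{thm:main}. We first bound the walk from below
by a solution to \eqref{e:ODE} with large $\Lambda$. For that equation, we consider how the probability of
lying to the right of the origin responds to a drift applied during the last $u$ units of time. This
response is nonnegative because the flow is monotone. Since the increments of $B$ are negatively
correlated, Gaussian integration by parts bounds its sum over all scales by $o(\log\frac1\eps)$. If the
barrier were permeable at every scale, this sum would be at least of order $\log\frac1\eps$.

\subsection*{Notation}
\begin{itemize}
\item $\eps$ is always small, $\ell=\log(1/\eps)$, and $F_\eps(x)=\int_{-\infty}^xg_\eps$.
Note that $\int g_\eps=1$ and $|g_\eps'|\le g_\eps/\eps\le\eps^{-2}$.
\item For a function $\varphi$, we set $\varphi_n(x)=n^H\varphi(n^Hx)$.
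\item A \emph{grid time} is a multiple of $1/n$. We drop the superscript $n$ and set $K=x-w$, so that
$K_t=\kappa_n\int_0^tb_n(x_s)\,ds$ at grid times.
\item $\CF_t$ is $\sigma(\theta_i:i\le nt)$ for the walk and is generated by the increments of $W$ up to
time $t$ for fBm. Conditional expectation given $\CF_t$ is denoted by $\E_t$.
\item $p_u$ is the centred Gaussian density of variance $u^{2H}/(2H)$. It is the density of
$B_{s+u}-\E_sB_{s+u}$, which is independent of $\CF_s$.
\item $\CB$ is the set of real, continuous, integrable functions with compactly supported Fourier transform.
\item Constants denoted by $C$, $c$ or implicit in $\lesssim$ do not depend on $n$ or $\eps$.
\item For the walk, we first fix $\eps$ and then take $n$ large. An event holds \emph{with high
probability} if its probability satisfies $\lim_{\eps\to0}\liminf_{n\to\infty}\P=1$.
\end{itemize}

\section{Deterministic comparison bounds}\label{sec:det}

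Equation \eqref{e:ODE} is a scalar ODE for $y-w$ with a Lipschitz coefficient. Hence $\CY^{\Lambda,\eps}$
is Lipschitz for the uniform norm. The solution increases if we increase $\Lambda$, increase the initial
value, or add a nonnegative drift. For $u>0$, the path $u^{-H}y_{ut}$ solves \eqref{e:ODE} with driver
$u^{-H}w_{ut}$ and parameters
\begin{equation}\label{e:scaling}
(\Lambda u^{1-2H},\,\eps u^{-H})\;.
\end{equation}

\begin{lemma}\label{lem:osc}
Let $\eps$ be small and $|\Lambda|\le\eps^{-1/H}$. Then $|\Lambda|g_\eps(z)\le\eps$ for $|z|\ge\eps\ell^2$.
If $w$ is continuous and $y=\CY^{\Lambda,\eps}(w)$, then
\[
|\Lambda|\int_s^tg_\eps(y_r)\,dr\le\osc_{[s,t]}w+2\eps\ell^2+\eps(t-s)\;.
\]
\end{lemma}

\begin{proof}
The first claim follows from $g(z)\le e^{-|z|}$. Between the first and the last time in $[s,t]$ at which
$|y|\le\eps\ell^2$, the increment of $y-w$ is at most $\osc_{[s,t]} w+2\eps\ell^2$ in absolute value. The first
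claim applies on the rest of the interval.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $x=w+K$ be c\`adl\`ag paths on $[t_0,1]$, let $\vartheta>0$, and suppose that
\[
K_t-K_s\ge\Lambda'\int_s^tg_\eps(x_r)\,dr-\vartheta\qquad\text{for all }s\le t\;.
\]
Let $y$ solve $dy=dw+\Lambda g_\eps(y)\,dt$ with $y_{t_0}\le x_{t_0}$. If
$|\Lambda|(e^{3\vartheta/\eps}-1)\le\Lambda'-\Lambda$, then $y\le x+3\vartheta$.
\end{lemma}

\begin{proof}
The upward jumps of $\Delta=y-x$ are at most $\vartheta$. Suppose that the conclusion fails, and set
$\tau=\inf\{t:\Delta_t>3\vartheta\}$ and $s=\sup\{r\le\tau:\Delta_r\le0\}$. Then $\Delta_s\le\vartheta$
and $\Delta_\tau\ge3\vartheta$. On $(s,\tau)$ we have $|\Delta|\le3\vartheta$, so
$\Lambda g_\eps(y)\le\Lambda'g_\eps(x)$ there, since $\log g_\eps$ is $1/\eps$-Lipschitz. It follows that
$\Delta_\tau\le\Delta_s+\vartheta\le2\vartheta$, a contradiction.
\end{proof}

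Since $g$ is even, a change of signs gives the corresponding upper bound on $x$.

\section{Weak defects}\label{sec:weak}

\subsection{Freezing the push}

Set $A_j=a_0+\dots+a_j$, so that $A_j\sim j^{H-\frac12}$. For grid times $0\le s\le t$, the variable
$w_t-\E_sw_t$ is independent of $\CF_s$ and has the law of $n^{-H}\sum_{0\le i<n(t-s)}A_i\theta_i$. We set
\[
P_{t-s}f(z)=\E f(z+w_t-\E_sw_t)\;.
\]
Because $A_j\to0$, this operator is smoothing even for lattice-valued $\theta_i$. As in Stone's local
limit theorem \cite{Sto}, we test against functions in $\CB$.

\begin{lemma}\label{lem:LLT}
Let $f=\varphi_n$ with $\varphi\in\CB$, or $f=g_\eps$. For $n$ large and grid times $u\in[0,1]$,
\[
|P_uf|_\infty\lesssim(u+n^{-1})^{-H}\;,\qquad|(P_uf)'|_\infty\lesssim(u+n^{-1})^{-2H}\;,
\]
with constants that may depend on $\varphi$. As $n\to\infty$, the functions
$P_u\varphi_n-(\int\varphi)p_u$ and $P_ug_\eps-p_u*g_\eps$ tend to zero uniformly on $\R$, uniformly for
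$u$ bounded away from zero.
\end{lemma}

\begin{proof}
Let $\chi_m$ be the characteristic function of $\sum_{0\le i<m}A_i\theta_i$ and fix $\Theta>0$. We have
$|\E e^{iz\theta_0}|\le e^{-z^2/4}$ near $z=0$. Applying this to the factors with $m/2\le i<m$ for large
$m$, we get $|\chi_m(z)|\le C\exp(-cz^2(m+1)^{2H})$ for $|z|\le\Theta$ and all $m\ge0$. Therefore
\[
|\chi_{nu}(n^{-H}z)|\le C\exp\big(-cz^2(u+n^{-1})^{2H}\big)\qquad\text{for }|z|\le\Theta n^H\;.
\]
The Fourier transform of $\varphi_n$ is bounded and, for suitable $\Theta$, supported in this range. That
of $g_\eps$ is $1/\cosh(\pi\eps z/2)$. In this case we take $\Theta=1$, and the frequencies $|z|>n^H$
contribute $o(1)$ as $n\to\infty$. The bounds now follow by Fourier inversion. The limits follow by
dominated convergence, since $\chi_{nu}(n^{-H}z)-\hat p_u(z)\to0$ by Lindeberg's theorem.
\end{proof}

We call a step process $\tilde K$ \emph{predictable} if it is bounded and $\tilde K_{t+1/n}$ is
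$\CF_t$-measurable for every grid time $t$. The push $K$ is predictable.

\begin{lemma}\label{lem:freeze}
For $f$ as in Lemma~\ref{lem:LLT}, predictable $\tilde K$, and grid times $s\le t\le s+1$,
\begin{equation}\label{e:freeze}
\big|\E_s\big(f(w_t+\tilde K_t)-f(w_t+\tilde K_s)\big)\big|
\lesssim\E_s\sum_{s\le r<t}(t-r)^{-2H}|\tilde K_{r+1/n}-\tilde K_r|\;.
\end{equation}
Similarly, if $Y=\CY^{\Lambda,\eps}(B)$ and $K=Y-B$, then uniformly in $\Lambda$,
\begin{align}
\big|\E\big(g_\eps(Y_t)-g_\eps(B_t+K_s)\big)\big|&\lesssim\E\int_s^t(t-r)^{-2H}|dK_r|\;,\label{e:freezeg}\\
\big|\E\big(F_\eps(Y_t)-F_\eps(B_t+K_s)\big)\big|&\lesssim\E\int_s^t(t-r)^{-H}|dK_r|\;.\label{e:freezeF}
\end{align}
\end{lemma}

\begin{proof}
Write the difference in \eqref{e:freeze}, before conditioning, as the sum over grid times $r$ of
$f(w_t+\tilde K_{r+1/n})-f(w_t+\tilde K_r)$. The conditional expectation of this term given $\CF_r$ is
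\[
P_{t-r}f(\E_rw_t+\tilde K_{r+1/n})-P_{t-r}f(\E_rw_t+\tilde K_r)\;,
\]
and Lemma~\ref{lem:LLT} applies. In continuous time we use in the same way
\[
\E\big(f(Y_t)-f(B_t+K_s)\big)=\E\int_s^t(p_{t-r}*f)'(\E_rB_t+K_r)\,dK_r\;.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:big}
Suppose instead that $H>\frac12$, $a_j\sim(H-\frac12)j^{H-\frac32}$, $a_0\ne0$, and that the $\theta_i$ are
Gaussian. The same telescoping in unscaled variables shows that $V=\E\sum_{k<n}|b(X_k)|$ satisfies
$V\lesssim n^{1-H}+\lambda V\sum_{m\ge1}m^{-2H}$. The series converges, so for small fixed $\lambda$ the total
push has mean $O(n^{1-H})=o(n^H)$. Hence $x^n-w^n\to0$.
\end{remark}

\subsection{Estimates on blocks}

Let $h$ be $(\eps\ell^2)^{1/H}$, rounded up to a grid time. Set $t_j=jh$ and $I_j=[t_j,t_{j+1})$ for
$0\le j\le1/h+2$. For variables indexed by $j$, we write $\bar U_j=\E_{t_j}U_j$. We also set
\[
Q_j=\frac1n\sum_{t\in I_{j+1}}p_{t-t_j}\big(\E_{t_j}w_t+K_{t_j}\big)\;,
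\]
where the sum runs over grid times.

\begin{lemma}\label{lem:block}
Let $\eta>0$ and let $f$ be as in Lemma~\ref{lem:LLT}. Let $\tilde K$ be predictable with
$\tilde K_{t_j}=K_{t_j}$, and let $\tilde V$ be its variation on $[t_j,t_{j+2}]$. For $\eps$ small and $n$ large,
\[
\Big|\E_{t_j}\int_{I_{j+1}}f(w_t+\tilde K_t)\,dt-Q_j{\textstyle\int} f\Big|
\le\eta Q_j+Ch^{1-2H}\E_{t_j}\tilde V+h\eps^{1/H}\;.
\]
\end{lemma}

\begin{proof}
Since $2H<1$, \eqref{e:freeze} allows us to replace $\tilde K_t$ by $K_{t_j}$ at the cost of the second
term on the right. By Lemma~\ref{lem:LLT}, it remains to show that
\[
|p_u*g_\eps-p_u|\le\eta p_u+o(\eps^{1/H})\qquad\text{uniformly on $\R$, for }u\in[h,2h]\;.
\]
The standard deviation of $p_u$ is of order $\eps\ell^2$. The part $|y|>\eps\ell^{7/6}$ of the convolution
$\int p_u(z-y)g_\eps(y)\,dy$ is $O(\eps^{-1}\exp(-\ell^{7/6}))$, so consider $|y|\le\eps\ell^{7/6}$. If
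$|z|\le\eps\ell^{8/3}$, then $p_u(z-y)/p_u(z)=1+O(\ell^{-1/6})$. Otherwise both $p_u(z)$ and $p_u(z-y)$ are
$O(\eps^{-1}\exp(-c\ell^{4/3}))$.
\end{proof}

To pass from conditional means to pathwise bounds, we use a multiplicative Chernoff bound.

\begin{lemma}\label{lem:chernoff}
Fix $\eta\in(0,1]$. Suppose that $U_j\ge0$ is $\CF_{t_{j+2}}$-measurable and that
$\E_{t_j}U_j^p\le p!\,\zeta^{p-1}\bar U_j$ for all integers $p\ge2$. With high probability, for all
intervals of indices simultaneously,
\[
\Big|\sum_j(U_j-\bar U_j)\Big|\le\eta\sum_j\bar U_j+2\zeta\ell^2\;.
\]
\end{lemma}

\begin{proof}
For $\beta=\pm\eta/2$, expanding the exponential gives
$\E_{t_j}e^{\beta U_j/\zeta}\le\exp((\beta+2\beta^2)\bar U_j/\zeta)$. Restrict a given sum to indices of
one parity and condition successively. By Markov's inequality,
$\pm\sum(U_j-\bar U_j)>\eta\sum\bar U_j+\zeta\ell^2$ has probability at most $e^{-\eta\ell^2/2}$. There are
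only $O(\eps^{-2/H})$ such events.
\end{proof}

The moment condition clearly holds if $U_j\le\zeta$. It also holds if $U_j$ is the integral of a nonnegative
adapted step process $f_t$ over an interval $[s,s']\subset[t_j,t_{j+2}]$ with grid endpoints, and
$\E_r\int_r^{s'}f_t\,dt\le\zeta$ for all grid times $r\in[s,s']$. This is Kac's argument: order the $p$
integration times and condition successively.

Finally, every compactly supported Riemann integrable function lies between two functions of $\CB$ whose
integrals are arbitrarily close. For indicators of intervals one can take the Beurling--Selberg functions
\cite{Vaa}, and the general case follows by approximation with step functions.

\subsection{Averaging the defect}

\begin{proposition}\label{prop:avg}
Suppose that $\kappa_n\to\kappa_*<\infty$ and let $\kappa=\kappa_*\int b$. For every $\eta>0$, with high
probability, for all $0\le s\le t\le1$,
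\[
\Big|K_t-K_s-\kappa\int_s^tg_\eps(x_r)\,dr\Big|\le\eta\int_s^tg_\eps(x_r)\,dr+\eps\ell^{-1/2}\;.
\]
\end{proposition}

\begin{proof}
Choose $\varphi\in\CB$ with $\varphi\ge|b|$. For grid times $r\le r'\le r+2h$, Lemmas~\ref{lem:LLT}
and~\ref{lem:freeze} give
\[
\E_r\int_r^{r'}|b_n(x_t)|\,dt\le\E_r\int_r^{r'}\varphi_n(x_t)\,dt
\lesssim h^{1-H}+h^{1-2H}\kappa_n\,\E_r\int_r^{r'}|b_n(x_t)|\,dt\;.
\]
For small $\eps$, the left-hand side is therefore $O(h^{1-H})$. By the same lemmas, so is
$\E_r\int_r^{r'}g_\eps(x_t)\,dt$. Let $b^\pm$ be the positive and negative parts of $b$.
Lemma~\ref{lem:chernoff} thus applies with $\zeta=Ch^{1-H}$ to
\[
V_j=\int_{t_j}^{t_{j+2}}|b_n(x_t)|\,dt\;,\qquad U_j^f=\int_{I_{j+1}}f(x_t)\,dt\;,\qquad
f\in\{b^+_n,\,b^-_n,\,g_\eps\}\;.
\]
We work on the event where its conclusion holds for these four families, and set
$\vartheta=h^{1-H}\ell^2$. Applying the conclusion to single indices shows that all $V_j$ and $U_j^f$ are
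$O(\vartheta)$.

Next, place $b^\pm$ between functions of $\CB$ whose integrals differ by at most $\eta$. For $\eps$ small
depending on $\eta$, Lemma~\ref{lem:block} gives
\[
\big|\bar U_j^f-Q_j{\textstyle\int} f\big|\le2\eta Q_j+\eta\bar V_j+h\eps^{1/H}\;.
\]
Sum over an interval of indices and denote the sums by the same letters without index. For $\eta\le\frac12$,
\[
\bar V\lesssim V+\vartheta\lesssim U^{b_n^+}+U^{b_n^-}+\vartheta\lesssim Q+\eta\bar V+\vartheta\;,
\]
with constants independent of $\eta$. If $\eta$ is small, it follows that $\bar V\lesssim Q+\vartheta$, and
then that $|U^f-Q\int f|\lesssim\eta Q+\vartheta$ for each of the three functions. Eliminating $Q$, we
obtain
\[
\Big|\int_s^tb_n(x_r)\,dr-\Big(\int b\Big)\int_s^tg_\eps(x_r)\,dr\Big|
\lesssim\eta\int_s^tg_\eps(x_r)\,dr+\vartheta
\]
whenever $[s,t)$ is a union of blocks $I_j$ with $j\ge1$. Incomplete blocks and $I_0$ contribute
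$O(\vartheta+h/\eps)$. Since $\frac1H-1>1$, this is $o(\eps\ell^{-1/2})$. We conclude by multiplying by
$\kappa_n$, since $\eta$ was arbitrary.
\end{proof}

\subsection{Convergence to skew fBm}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Proposition~\ref{prop:avg} and Lemma~\ref{lem:comp}, for every $\eta>0$ we have with high probability
\begin{equation}\label{e:sandwich}
\CY^{\kappa-\eta,\eps}(w^n)-\eps\le x^n\le\CY^{\kappa+\eta,\eps}(w^n)+\eps\qquad\text{on }[0,1]\;.
\end{equation}
Write $Y^{\kappa,\eps}=\CY^{\kappa,\eps}(B)$. Given $\kappa<\kappa'$, apply \eqref{e:sandwich} to a walk
whose parameter is $(\kappa+\kappa')/2$, using two values $\eps$ and $\eps'$, and let $n\to\infty$. This shows
that $Y^{\kappa,\eps}\le Y^{\kappa',\eps'}+\eps+\eps'$ on $[0,1]$, with probability tending to one as
$\eps,\eps'\to0$. Lemma~\ref{lem:osc} provides uniform integrability, so for $t\le1$,
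\begin{equation}\label{e:order}
\lim_{\eps,\eps'\to0}\E\big(Y_t^{\kappa,\eps}-Y_t^{\kappa',\eps'}\big)_+=0\;.
\end{equation}

Let $\mu^+(\kappa,t)$ and $\mu^-(\kappa,t)$ be the upper and lower limits of $\E Y_t^{\kappa,\eps}$ as
$\eps\to0$. They are continuous in $t$ by Lemma~\ref{lem:osc}. By \eqref{e:scaling},
\[
\mu^\pm(\kappa u^{1-2H},t)=u^{-H}\mu^\pm(\kappa,ut)\;,
\]
so they are also continuous in $\kappa\ne0$. They are continuous at $\kappa=0$ as well, because
\eqref{e:freezeg} with $s=0$ shows that $v=\E|Y_1^{\kappa,\eps}-B_1|$ satisfies $v\lesssim|\kappa|(1+v)$.
By \eqref{e:order}, $\mu^+(\kappa,t)\le\mu^-(\kappa',t)$ for $\kappa<\kappa'$. Hence $\mu^+=\mu^-=:\mu$, and
\[
\lim_{\eps,\eps'\to0}\E\big|Y_t^{\kappa,\eps}-Y_t^{\kappa',\eps'}\big|=\mu(\kappa',t)-\mu(\kappa,t)\;.
\]
Letting $\kappa'\downarrow\kappa$ and using the triangle inequality, we see that $Y_t^{\kappa,\eps}$ is Cauchy
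in $L^1$, and that its limit $Z_t^\kappa$ is $L^1$-continuous in $\kappa$. The modulus of continuity from
Lemma~\ref{lem:osc} upgrades both statements to uniform convergence in probability.

Both $x^n$ and $\CY^{\kappa,\eps}(w^n)$ lie between the two bounds in \eqref{e:sandwich}. The distance
between these bounds tends to zero in probability as $n\to\infty$, then $\eps\to0$, then $\eta\to0$. Hence
$(w^n,x^n)$ converges in law to $(B,Z^\kappa)$. Finally, \eqref{e:skew} follows by letting $n\to\infty$ in
Proposition~\ref{prop:avg} and taking $\eta$ small compared with $|\kappa|$.
\end{proof}

\section{Strong defects}\label{sec:strong}

We now work under the assumptions of Theorem~\ref{thm:main} and set
\[
\Lambda_\eps=\eps^{2-1/H}\ell^{-4-2/H}\;.
\]
The drift $\Lambda_\eps g_\eps$ is logarithmically weaker than the noise at scale $\eps$, but its total mass
diverges as $\eps\to0$.

\subsection{Comparison with a smooth barrier}

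The a priori bound used in Proposition~\ref{prop:avg} is not available when $\kappa_n\to\infty$. We only
need a lower bound on the push however, so we are free to truncate it.

\begin{proposition}\label{prop:lower}
With high probability, for all $0\le s\le t\le1$,
\[
K_t-K_s\ge2\Lambda_\eps\int_s^tg_\eps(x_r)\,dr-\eps\ell^{-1/2}\;.
\]
\end{proposition}

\begin{proof}
Set $\zeta=\eps\ell^{-3}$ and
\[
T_j=\zeta\wedge(K_{t_{j+2}}-K_{t_j})\;,\qquad U_j=\Lambda_\eps\int_{I_{j+1}}g_\eps(x_t)\,dt\;.
\]
The definitions of $h$ and $\Lambda_\eps$ give $U_j\le\zeta/\ell$ and
$\Lambda_\eps h^{1-2H}\le\Lambda_\eps h^{1-H}/\zeta\lesssim\ell^{-3}$.

Fix $j$. Let $\tau$ be the first grid time at which $K_\tau-K_{t_j}\ge\zeta$, and set
$\tilde K_t=K_{t\wedge\tau}$ and $\tilde x=w+\tilde K$. Since $\lambda_n=o(n^H)$, the jumps of $K$ are at most
$\zeta$ for large $n$. The variation of $\tilde K$ on $[t_j,t_{j+2}]$ is then at most $2T_j$. Moreover,
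$\P(\tau\le t_{j+2}\,|\,\CF_{t_j})\le\bar T_j/\zeta$.

Choose $\varphi\in\CB$ with $\varphi\le b$ and $\int\varphi>0$. Before time $\tau$ we have
$\varphi_n(\tilde x)\le b_n(x)$. After time $\tau$ the push is frozen, so we can condition on $\CF_\tau$ and use
Lemma~\ref{lem:LLT}. Thus
\[
\E_{t_j}\int_{I_{j+1}}\varphi_n(\tilde x_t)\,dt\le\frac{2\bar T_j}{\kappa_n}+Ch^{1-H}\,\frac{\bar T_j}\zeta\;.
\]
Apply Lemma~\ref{lem:block} with $f=\varphi_n$ and $\eta=\frac12\int\varphi$. Since $\kappa_n\to\infty$, we get
for large $n$
\[
Q_j\lesssim\zeta^{-1}h^{1-H}\,\bar T_j+h\eps^{1/H}\;.
\]
Now apply the same lemma with $f=g_\eps$:
\[
\bar U_j\le\Lambda_\eps\,\E_{t_j}\int_{I_{j+1}}g_\eps(\tilde x_t)\,dt+\frac\zeta\ell\,\P(\tau\le t_{j+2}\,|\,\CF_{t_j})
\lesssim\ell^{-1}\bar T_j+h\eps^2\;.
\]
By Lemma~\ref{lem:chernoff} with $\eta=\frac12$, with high probability we have
$\sum U_j\lesssim\ell^{-1}\sum T_j+\eps/\ell$ for all intervals of indices.

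Take the indices with $[t_j,t_{j+2}]\subset[s,t]$. Then $\sum T_j\le2(K_t-K_s)$, and the blocks $I_{j+1}$
cover $[s,t]$ up to a set of length at most $3h$. Therefore
\[
\Lambda_\eps\int_s^tg_\eps(x_r)\,dr\lesssim\ell^{-1}(K_t-K_s)+\eps/\ell\;,
\]
which implies the claim.
\end{proof}

It remains to show that the smooth barrier is rarely crossed. It is enough to do this along a sequence of
parameters.

\begin{proposition}\label{prop:barrier}
For all $\delta\in(0,1)$ and $\eps_0>0$, there exist $\eps\le\eps_0$ and $\Lambda\in(0,\Lambda_\eps]$ such that
\[
\P\Big(\inf_{t\le1}\CY_t^{\Lambda,\eps}(\delta+B)\le-\delta\Big)\le\delta\;.
\]
\end{proposition}

This is proved in the next two subsections, where we take $\Lambda=\Lambda_\eps$,
$Y=\CY^{\Lambda,\eps}(B)$ and $K=Y-B$. By Lemma~\ref{lem:osc}, all moments of $K_1$ are bounded uniformly in
$\eps$. We set
\[
J_{s,t}=\exp\Big(\Lambda\int_s^tg_\eps'(Y_r)\,dr\Big)\;,\qquad\rho(t)=\E g_\eps(Y_t)\;,
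\]
so that $\int_0^1\rho=\E K_1/\Lambda\lesssim1/\Lambda$. For $0<u\le t$, we define the \emph{response}
\[
m(t,u)=\E\Big(g_\eps(Y_t)\,\frac1u\int_{t-u}^tJ_{r,t}\,dr\Big)\ge0\;,\qquad\bar m(u)=\int_u^1m(t,u)\,dt\;.
\]

We will need a second formula for $m$. Let $s=t-u$ and $\psi(v)=c\,(v-s)^{\frac12-H}\mathbf1_{[s,t]}(v)$,
with $c$ chosen so that
\[
\int_s^r(r-v)^{H-\frac12}\psi(v)\,dv=r-s\qquad\text{for }r\in[s,t]\;.
\]
Then $\|\psi\|_{L^2}=c_*u^{1-H}$ for a constant $c_*>0$. The variable $G=\|\psi\|_{L^2}^{-1}\int\psi\,dW$ is
standard normal, and is independent of the component $W^\perp$ of $W$ orthogonal to $\psi$. Increasing $G$ by
$z$ with $W^\perp$ fixed leaves $B$ unchanged before time $s$ and adds the constant drift $z/\|\psi\|_{L^2}$
on $[s,t]$. Gaussian integration by parts in $G$ therefore gives
\begin{equation}\label{e:russo}
m(t,u)=c_*u^{-H}\,\E\big(F_\eps(Y_t)G\big)\;,\qquad
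\E g_\eps(B_t+K_s)=c_*u^{-H}\,\E\big(F_\eps(B_t+K_s)G\big)\;.
\end{equation}
The first identity plays the role of Russo's formula in percolation.

\subsection{A sum rule for the response}

The next lemma is an averaged Tanaka formula. For fBm without drift, see \cite{CNT}.

\begin{lemma}\label{lem:sumrule}
Let $D(u)=\int_u^1\big(m(t,u)-\rho(t)\big)\,dt$. Then $\int_0^1u^{2H-2}D(u)\,du\le C$.
\end{lemma}

\begin{proof}
Let $\Phi(z)=\int_{-\infty}^zF_\eps$ and $\Gamma(t)=\frac12\E B_t^2=c_H|t|^{2H}$. We claim that
\begin{equation}\label{e:tanaka}
\begin{split}
\E\Phi(Y_1)-\Phi(0)={}&\E\int_0^1F_\eps(Y_t)\,dK_t+\int_0^1\Gamma'(t)\rho(t)\,dt\\
&+\int_0^1\!\!\int_0^t\Gamma''(v)\,\E\big(g_\eps(Y_t)(J_{t-v,t}-1)\big)\,dv\,dt\;.
\end{split}
\end{equation}
To see this, first replace the increments of $B$ by those of $B*\varrho$, for an even mollifier $\varrho$. The
derivative $\dot B*\varrho$ is a stationary Gaussian process with covariance $\Gamma_\varrho''$, where
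$\Gamma_\varrho=\Gamma*\varrho*\varrho$. The chain rule applies to $\Phi(Y_t)$. By Gaussian integration by
parts, the expectation of $F_\eps(Y_t)(\dot B*\varrho)(t)$ equals that of $g_\eps(Y_t)$ times
\[
\int_0^tJ_{t-v,t}\,\Gamma_\varrho''(v)\,dv
=J_{0,t}\,\Gamma_\varrho'(t)-\int_0^t\partial_vJ_{t-v,t}\,\Gamma_\varrho'(v)\,dv\;.
\]
Now remove the mollifier, with $\eps$ fixed. The processes $J$ and $\partial_vJ$ are bounded and converge
almost surely, while $\Gamma_\varrho'\to\Gamma'$ in $L^1_{\mathrm{loc}}$. Integrating by parts once more, and
using $J_{t-v,t}-1=O(v)$, yields \eqref{e:tanaka}.

We have $\Phi\ge0$, $\Phi(0)\lesssim\eps$ and $F_\eps\le1$. Splitting the integral at $t_0=\eps^{1/(2H)}$, we
also have
\begin{equation}\label{e:edge}
\int_0^1t^{2H-1}\rho(t)\,dt\lesssim\eps^{-1}t_0^{2H}+\Lambda^{-1}t_0^{2H-1}\lesssim1\;.
\end{equation}
Since $H<\frac12$, the function $\Gamma''(v)$ is a \emph{negative} multiple of $v^{2H-2}$. It therefore follows
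from \eqref{e:tanaka} that
\[
\int_0^1\!\!\int_0^tv^{2H-2}\,\E\big(g_\eps(Y_t)(J_{t-v,t}-1)\big)\,dv\,dt\le C\;.
\]
Inserting $v^{2H-2}=t^{2H-2}+(2-2H)\int_v^tu^{2H-3}\,du$, the left-hand side becomes
\[
\int_0^1t^{2H-1}\big(m(t,t)-\rho(t)\big)\,dt+(2-2H)\int_0^1u^{2H-2}D(u)\,du\;.
\]
The first term is bounded from below by \eqref{e:edge} and the positivity of $m$.
\end{proof}

The negative part of $D$ matters only on a short range of scales, which leads to the following bound.

\begin{lemma}\label{lem:upper}
One has $\displaystyle\int_\eps^1u^{2H-2}\bar m(u)\,du\lesssim\sqrt\ell\,\log\ell$.
\end{lemma}

\begin{proof}
Set $u_0=\eps^{1/H}$ and $u_1=\Lambda^{-1/(1-2H)}$. Then $u_1\le\eps$, and $u_1/u_0$ is a fixed power of
$\ell$. We bound $D$ from below in three ranges.

For $u\le u_0$, the bound $J_{t-v,t}\ge1-v\Lambda\eps^{-2}$ gives $D(u)\ge-Cu\eps^{-2}$. The contribution to the
integral in Lemma~\ref{lem:sumrule} is at least $-Cu_0^{2H}\eps^{-2}=-C$.

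For $u\ge u_1$, we use $D(u)\ge\bar m(u)-C/\Lambda$. The second term contributes at least
$-Cu_1^{2H-1}/\Lambda=-C$.

For $u_0\le u\le u_1$, put $\hat Y_t=B_t+K_{t-u}$. Since $K$ is increasing,
$0\le F_\eps(Y_t)-F_\eps(\hat Y_t)\le1$. Choose $z=C\sqrt\ell$ so large that
$\E(|G|\mathbf1_{|G|>z})\le u_0$. By \eqref{e:russo},
\[
m(t,u)-\E g_\eps(\hat Y_t)\ge-c_*u^{-H}\Big(z\,\E\big(F_\eps(Y_t)-F_\eps(\hat Y_t)\big)+u_0\Big)\;.
\]
Integrating \eqref{e:freezeF} and \eqref{e:freezeg} over $t$, with $s=t-u$, gives
\[
\int_u^1\E\big(F_\eps(Y_t)-F_\eps(\hat Y_t)\big)\,dt\lesssim u^{1-H}\;,\qquad
\int_u^1\big|\rho(t)-\E g_\eps(\hat Y_t)\big|\,dt\lesssim u^{1-2H}\;.
\]
Hence $D(u)\ge-C\sqrt\ell\,u^{1-2H}$, and this range contributes at least $-C\sqrt\ell\log(u_1/u_0)$.
The claim now follows from Lemma~\ref{lem:sumrule}.
\end{proof}

\subsection{Permeable barriers have a large response}

To estimate probabilities conditional on the past, we need to know that the past is not too atypical at
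the scale under consideration. This is measured by
\begin{equation}\label{e:norm}
N(W)=\sup_{r\ne r'}\frac{|W_r-W_{r'}|}{|r-r'|^{(1-H)/2}(1+|r|+|r'|)^H}\;,\qquad
N_u(t)=N\big(u^{-1/2}W_{t+u\,\cdot}\big)\;.
\end{equation}
Note that $N_u(t')\le3N_u(t)$ when $|t-t'|\le u$. The other properties that we need are proved in the appendix.

\begin{lemma}\label{lem:local}
Suppose that the conclusion of Proposition~\ref{prop:barrier} fails for some $\delta$ and $\eps_0$. For every
$M\ge1$ there is $c>0$ such that, for all small $\eps$, all $u\in[\eps,\frac18]$ and all $s\in[0,\frac34]$,
\[
m(s+2u,2u)\ge c\,u^{-H}\,\P\big(|Y_s|\le Mu^H,\ N_u(s)\le M\big)\;.
\]
\end{lemma}

\begin{proof}
Shift and rescale so that $s=0$ and $u=1$. By \eqref{e:scaling}, the new parameters are
$\eps'=\eps u^{-H}\le\eps^{1-H}$ and $\Lambda'=(\eps')^{2-1/H}\ell^{-4-2/H}\le\Lambda_{\eps'}$. Define the
$\CF_0$-measurable event
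\[
\Omega_0=\{|Y_0|\le M,\ N(W_{\cdot\wedge0})\le M\}\;,
\]
which contains the event in the statement. By \eqref{e:russo}, it suffices to prove that
$\E(F_{\eps'}(Y_2)G)\ge c\,\P(\Omega_0)$, where $G$ is associated with the interval $[0,2]$.

Let $\CC$ be the event that the solution started from $\delta$ at time $1$ reaches $-\delta$ by time $2$. It
depends only on the increments of $B$ on $[1,2]$, and $\P(\CC)>\delta$ by hypothesis. By
Lemma~\ref{lem:equiv}, there is $c_0=c_0(\delta,M)>0$ such that $\P(\CC\,|\,\CF_0)\ge2c_0$ on $\Omega_0$.

Both $G$ and $B-\E_0B$ are independent of $\CF_0$, and Lemma~\ref{lem:holder} controls $\E_0B$ on $\Omega_0$.
We can therefore choose $M'$ such that the event
\[
\Omega_1=\Omega_0\cap\CC\cap\big\{|G|\le M',\ |B_r-B_{r'}|\le M'|r-r'|^{H/2}\text{ on }[0,2]\big\}
\]
has probability at least $c_0\P(\Omega_0)$. Fix $a\ge4(M+1)$ so large that $M'v^{H/2}\le\frac\delta4+\frac a2v$
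for all $v\ge0$. Let $Y^\pm$ be the solutions on $[0,2]$ started from $Y_0$ and driven by $B_r\pm ar$. We claim
that on $\Omega_1$,
\begin{equation}\label{e:pivotal}
Y_2^+\ge1\;,\qquad Y_2^-\le-3\delta/4\;.
\end{equation}

The first bound holds because the push is nonnegative, so that $Y_2^+\ge-M-\frac\delta4+a$. For the second,
note that $\Lambda'g_{\eps'}\le1$ outside $(-\frac\delta4,\frac\delta4)$. On every interval $[r',r]$ on which
$|Y^-|\ge\frac\delta4$, we thus have
\begin{equation}\label{e:descent}
Y_r^--Y_{r'}^-\le\tfrac\delta4-\tfrac a4(r-r')\;.
\end{equation}
Since $Y_0\le M$, the path $Y^-$ cannot stay above $\frac\delta4$ on all of $[0,1]$. Applying
\eqref{e:descent} from the last time at which it is at most $\frac\delta4$ gives $Y_1^-\le\frac\delta2$. By
monotonicity, $Y^-$ lies on $[1,2]$ below the solution used to define $\CC$, so it is at most $-\delta$ at some
time in $[1,2]$. By \eqref{e:descent}, it stays below $-3\delta/4$ from then on. This proves
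\eqref{e:pivotal}.

For fixed $W^\perp$, write $F_{\eps'}(Y_2)=\phi(G)$. The function $\phi$ is bounded and nondecreasing. With
$\gamma$ the standard normal density and $R=M'+a\|\psi\|_{L^2}$, we therefore have
\[
\E\big(\phi(G)G\,\big|\,W^\perp\big)=\int\gamma\,d\phi\ge\gamma(R)\big(\phi(R)-\phi(-R)\big)\ge0\;.
\]
On $\Omega_1$, monotonicity and \eqref{e:pivotal} give
$\phi(R)-\phi(-R)\ge F_{\eps'}(Y_2^+)-F_{\eps'}(Y_2^-)\ge\frac12$ for small $\eps$. Taking expectations completes
the proof.
\end{proof}

We next show that the event in Lemma~\ref{lem:local} occurs often enough. The reason is that $K$ can
increase by at most the oscillation of $B$ on each interval where $Y$ meets the barrier.

\begin{lemma}\label{lem:occupation}
Let $O(u)$ be the Lebesgue measure of $\{s\in[0,\frac34]:|Y_s|\le Mu^H,\ N_u(s)\le M\}$. If $M$ is a sufficiently
large constant, then for all small $\eps$,
\[
\int_\eps^{1/8}u^{H-2}\,\E O(u)\,du\gtrsim\ell\;.
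\]
\end{lemma}

\begin{proof}
Let $M_1\ge1$ be as in Lemma~\ref{lem:scales}. Fix $u\in[\eps,\frac18]$ and divide $\R_+$ into intervals of
length $u$. Call an interval \emph{active} if it contains a time $t\le\frac12$ with $|Y_t|\le\eps\ell^2$ and
$N_u(t)\le4M_1$. On an active interval, Lemma~\ref{lem:holder} gives $\osc B\lesssim M_1u^H$. Since
$u^H\gg\eps\ell^2$, Lemma~\ref{lem:osc} then shows that both the increment of $K$ and the supremum of $|Y|$ on
that interval are at most $Mu^H$, provided that $M$ is a large multiple of $M_1$. The whole interval is
thus counted in $O(u)$. The push received while $|Y|>\eps\ell^2$ is at most $\eps$, so
\[
\int_0^{1/2}\mathbf1_{N_u(t)\le4M_1}\,dK_t\le\eps+Mu^H\cdot\frac{O(u)}u\;.
\]
Integrate against $du/u$. By Lemma~\ref{lem:scales} and Markov's inequality, outside an event of probability
$O(\eps)$, the set $\{u\in[\eps,\frac18]:N_u(t)\le4M_1\}$ has $du/u$-measure at least $\ell/2$ for every
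$t\in[0,1]$. Since $K_{1/2}$ is bounded in $L^2$, we obtain
\[
M\int_\eps^{1/8}u^{H-2}\,\E O(u)\,du\ge\frac\ell2\,\E K_{1/2}-o(1)\;.
\]
Finally, \eqref{e:freezeg} with $s=0$ gives
\[
1\lesssim\int_0^{1/2}\E g_\eps(B_t)\,dt\le\Lambda^{-1}\E K_{1/2}+C\,\E K_{1/2}\;,
\]
so that $\E K_{1/2}\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
Suppose that the conclusion fails. Integrating the bound of Lemma~\ref{lem:local} over $s$ gives
$\bar m(2u)\gtrsim u^{-H}\E O(u)$. By Lemmas~\ref{lem:occupation} and~\ref{lem:upper},
\[
\ell\lesssim\int_\eps^{1/8}u^{2H-2}\bar m(2u)\,du\lesssim\sqrt\ell\,\log\ell
\]
for all small $\eps$, which is impossible.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\inf_{t\le1}x^n_t\to0$ in probability. Fix $\eta>0$. By the law of the iterated logarithm,
$B$ is almost surely positive at arbitrarily small times. We can therefore find deterministic times
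$s_1,\dots,s_k\in(0,1)$ and $\delta\in(0,\eta/k]$ such that, with probability at least $1-\eta$,
\begin{equation}\label{e:start}
B_{s_i}>\delta\quad\text{and}\quad\inf_{t\le s_i}B_t>-\eta\qquad\text{for some }i\;.
\end{equation}
Since $x^n\ge w^n$ and $w^n$ converges to $B$, the same holds for $x^n$, with probability at least
$1-\eta-o(1)$.

Choose $\eps\le\eta$ and $\Lambda\le\Lambda_\eps$ as in Proposition~\ref{prop:barrier}, with $\eps$ so small that
the event in Proposition~\ref{prop:lower} has probability at least $1-\eta$ for large $n$. Let $y^i$ solve
$dy=dw^n+\Lambda g_\eps(y)\,dt$ on $[s_i,1]$ with $y^i_{s_i}=\delta$. On that event, Lemma~\ref{lem:comp} shows
that $x^n\ge y^i-\eps$ on $[s_i,1]$ whenever $x^n_{s_i}\ge\delta$. Since $B$ has stationary increments,
$\limsup_n\P(\inf y^i\le-\delta)\le\delta$. Together with \eqref{e:start}, this gives
\[
\limsup_{n\to\infty}\P\Big(\inf_{t\le1}x_t^n<-2\eta\Big)\le2\eta+k\delta\le3\eta\;.
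\]

Since $K=x^n-w^n$ is nondecreasing, it follows that $K_t\ge-\inf_{s\le t}w_s^n-o(1)$ in probability, uniformly in
$t\le1$. Conversely, $K$ increases only in steps that start from $|x^n|\le Cn^{-H}$, and each increase is at most
$\lambda_nn^{-H}|b|_\infty=o(1)$. Looking at the last increase before time $t$, we get
$K_t\le-\inf_{s\le t}w_s^n+o(1)$. Hence $x_t^n-w_t^n+\inf_{s\le t}w_s^n$ tends to zero uniformly in probability,
and the theorem follows from the convergence of $w^n$.
\end{proof}

\begin{corollary}
As $\kappa\to\infty$, the skew fBm $Z^\kappa$ converges in probability to the reflected fBm $Z^\infty$.
\end{corollary}

\begin{proof}
Fix $b\ge0$ with $\int b=1$ and a sequence $\kappa^{(k)}\to\infty$. By Theorem~\ref{thm:weak}, we can choose
an increasing sequence $n_k\ge k\kappa^{(k)\,1/(1-H)}$ such that, for $\kappa_{n_k}=\kappa^{(k)}$, the laws of $(w^{n_k},x^{n_k})$ and
$(B,Z^{\kappa^{(k)}})$ are within Prokhorov distance $1/k$. Then $\lambda_{n_k}=o(n_k^H)$, so
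Theorem~\ref{thm:main} shows that $(B,Z^{\kappa^{(k)}})$ converges in law to $(B,Z^\infty)$. Since $Z^\infty$ is a
continuous function of $B$, the convergence holds in probability.
\end{proof}

\appendix
\section{Estimates on the past of the noise}

Write $B=\bar B+\tilde B$ on $\R_+$, where $\bar B=\E_0B$ and
$\tilde B_r=\int_0^r(r-v)^{H-\frac12}\,dW_v$. The process $\bar B$ is obtained from \eqref{e:MVN} by replacing $W$
with $W_{\cdot\wedge0}$, and $N(W_{\cdot\wedge0})\le N(W)$. The seminorm $N(W)$ of \eqref{e:norm} is almost surely
finite, by the modulus of continuity and the growth of Brownian paths. It therefore has finite mean by
Fernique's theorem. We refer to \cite{Bog} for this and for the other standard facts on Gaussian measures
used below.

\begin{lemma}\label{lem:holder}
The $\frac H2$-H\"older seminorm of $B$ on $[-2,2]$ is at most $CN(W)$. The $\frac H2$-H\"older seminorm of $\bar B$
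on $[0,2]$ and its Lipschitz constant on $[1,2]$ are at most $CN(W_{\cdot\wedge0})$.
\end{lemma}

\begin{proof}
For $d=r-r'>0$, integration by parts in \eqref{e:MVN} gives
\begin{align*}
B_r-B_{r'}={}&d^{H-\frac12}(W_r-W_{r'})+(\tfrac12-H)\int_0^dz^{H-\frac32}(W_r-W_{r-z})\,dz\\
&+(\tfrac12-H)\int_0^\infty\big((z+d)^{H-\frac32}-z^{H-\frac32}\big)(W_{r'}-W_{r'-z})\,dz\;.
\end{align*}
The increments of $W$ over a distance $z$ that appear here are at most $CN(W)z^{(1-H)/2}(1+z)^H$. The last
kernel is at most $C\min(z^{H-\frac32},d\,z^{H-\frac52})$ in absolute value. Each term is therefore
$O(N(W)d^{H/2})$. The same calculation applies to $\bar B$. Finally, for $r\in[1,2]$, the derivative of $\bar B$ is a
constant times $\int_0^\infty(r+z)^{H-\frac52}(W_0-W_{-z})\,dz$, which gives the Lipschitz bound.
\end{proof}

\begin{lemma}\label{lem:equiv}
For all $\delta,M>0$ there is $c>0$ with the following property. If an event $\CC$ depends only on the increments
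of $B$ on $[1,2]$ and $\P(\CC)\ge\delta$, then $\P(\CC\,|\,\CF_0)\ge c$ on $\{N(W_{\cdot\wedge0})\le M\}$.
\end{lemma}

\begin{proof}
For a Lipschitz function $f$ on $[1,2]$, let $\Psi(f)$ be the probability that the increments of $\tilde B+f$
belong to $\CC$. Then $\P(\CC\,|\,\CF_0)=\Psi(\bar B)$. Since $\E\Psi(\bar B)\ge\delta$, Lemma~\ref{lem:holder}
shows that there is $f_0$ with $\Psi(f_0)\ge\delta/2$ and with Lipschitz constant bounded in terms of $\delta$
only.

Given $f$, set $q=(f_0'-f')\mathbf1_{[1,2]}$ and $k(r)=c_1\int_0^r(r-v)^{-\frac12-H}q(v)\,dv$. For a suitable
constant $c_1$, adding $k$ to $\dot W$ on $[0,2]$ adds $\int_0^\cdot q$ to $\tilde B$. Since $H<\frac12$, we have
$\|k\|_{L^2[0,2]}\lesssim|q|_\infty$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
$\Psi(f_0)^2\le\Psi(f)\exp(\|k\|_{L^2}^2)$. We conclude by taking $f=\bar B$ and using
Lemma~\ref{lem:holder}.
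\end{proof}

\begin{lemma}\label{lem:scales}
There is a constant $M_1$ such that, with probability $1-O(\eps)$,
\[
\sup_{t\in[0,1]}\int_\eps^1N_u(t)\,\frac{du}u\le M_1\ell\;.
\]
\end{lemma}

\begin{proof}
For fixed $t$, the integral is a seminorm $\Sigma_t(W)$ with mean $\ell\,\E N(W)$. We compute its Lipschitz
constant in Cameron--Martin directions. Let $\omega(r)=\min(|r|,|r|^{-1})^H$. Then
\[
\int_{r'}^r\frac{dv}{\omega(v)}\lesssim|r-r'|^{1-H}(1+|r|+|r'|)^{2H}\;,
\]
so the Cauchy--Schwarz inequality gives $N(f)^2\lesssim\int|f'|^2\omega$. After rescaling, a second application of
that inequality yields
\[
\Sigma_t(f)^2\lesssim\ell\int_\R|f'(v)|^2\int_0^\infty\omega\Big(\frac{v-t}u\Big)\frac{du}u\,dv
\lesssim\ell\,\|f'\|_{L^2}^2\;.
\]
By Gaussian concentration, $\P(\Sigma_t(W)>M_0\ell)\le\eps^2$ for a sufficiently large constant $M_0$. We take a
union bound over $t\in\eps\mathbf Z\cap[0,1]$. Since $N_u(t')\le3N_u(t)$ for $|t-t'|\le\eps\le u$, the claim
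follows with $M_1=3M_0$.
\end{proof}

\begin{thebibliography}{BLMa}
\bibitem[ART]{ART} L.~Anzeletti, A.~Richard and E.~Tanr\'e. Regularisation by fractional noise for
one-dimensional differential equations with distributional drift. \emph{Electron. J. Probab.} 28 (2023).
\bibitem[Bog]{Bog} V.~I.~Bogachev. \emph{Gaussian measures}. American Mathematical Society, 1998.
\bibitem[BLMa]{BLMa} O.~Butkovsky, K.~L\^e and T.~Matsuda. Strong well-posedness and path-by-path uniqueness for
fractional SDEs with integrable drifts. arXiv:2611.16344.
\bibitem[BLM]{BLM} O.~Butkovsky, K.~L\^e and L.~Mytnik. Stochastic equations with singular drift driven by
fractional Brownian motion. arXiv:2302.11937.
\bibitem[BM]{BM} O.~Butkovsky and L.~Mytnik. Weak uniqueness for singular stochastic equations.
arXiv:2405.13780.
\bibitem[CG]{CG} R.~Catellier and M.~Gubinelli. Averaging along irregular curves and regularisation of ODEs.
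\emph{Stochastic Process. Appl.} 126 (2016).
\bibitem[CNT]{CNT} L.~Coutin, D.~Nualart and C.~A.~Tudor. Tanaka formula for the fractional Brownian motion.
\emph{Stochastic Process. Appl.} 94 (2001).
\bibitem[Dav]{Dav} Yu.~A.~Davydov. The invariance principle for stationary processes.
\emph{Theory Probab. Appl.} 15 (1970).
\bibitem[DIP]{DIP} C.~Dong, O.~Iksanov and A.~Pilipenko. On a discrete approximation of a skew stable L\'evy
process. arXiv:2302.07298.
\bibitem[Hai]{Hai} M.~Hairer. Ergodicity of stochastic differential equations driven by fractional Brownian
motion. \emph{Ann. Probab.} 33 (2005).
\bibitem[HL]{HL} M.~Hairer and X.-M.~Li. Averaging dynamics driven by fractional Brownian motion.
\emph{Ann. Probab.} 48 (2020).
\bibitem[HS]{HS} J.~M.~Harrison and L.~A.~Shepp. On skew Brownian motion. \emph{Ann. Probab.} 9 (1981).
\bibitem[IP]{IP} A.~Iksanov and A.~Pilipenko. A functional limit theorem for locally perturbed random walks.
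arXiv:1504.06930.
\bibitem[KF]{KF} C.~L.~Kane and M.~P.~A.~Fisher. Transport in a one-channel Luttinger liquid.
\emph{Phys. Rev. Lett.} 68 (1992).
\bibitem[L\^e]{Le} K.~L\^e. A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} 25 (2020).
\bibitem[MVN]{MVN} B.~B.~Mandelbrot and J.~W.~Van Ness. Fractional Brownian motions, fractional noises and
applications. \emph{SIAM Rev.} 10 (1968).
\bibitem[NP]{NP} H.-L.~Ngo and M.~Peign\'e. Limit theorem for perturbed random walks. arXiv:1906.00440.
\bibitem[PP]{PP} I.~Pavlyukevich and A.~Pilipenko. Walsh's Brownian motion and Donsker scaling limits of
perturbed random walks. arXiv:2310.10809.
\bibitem[Pil]{Pil} A.~Pilipenko. Functional limit theorems for perturbed random walks. arXiv:2609.17262.
\bibitem[Sto]{Sto} C.~Stone. A local limit theorem for nonlattice multi-dimensional distribution functions.
\emph{Ann. Math. Statist.} 36 (1965).
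\bibitem[Vaa]{Vaa} J.~D.~Vaaler. Some extremal functions in Fourier analysis.
\emph{Bull. Amer. Math. Soc.} 12 (1985).
\bibitem[WS]{WS} W.~B.~Wu and X.~Shao. Invariance principles for fractionally integrated nonlinear processes.
arXiv:math/0608223.
\end{thebibliography}

\end{document}
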